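\documentclass[onecolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Holographic baryon on $S^3$: exact critical density with the whole meson tower}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study baryonic matter in the Sakai-Sugimoto model, represented by one baryon on a three-sphere of radius $R$. Keeping pions and $\rho$ mesons in the hedgehog Ansatz, Nawa, Suganuma and Kojo numerically found a transition to a uniform phase, and conjectured that only the pion field survives there. We keep all the mesons and impose no spatial symmetry. Without the Chern-Simons term, we prove that the uniform solution is unstable at every radius, and that the critical density of the truncated models diverges as the truncation is removed. With this term, we determine the ground state exactly in the limit of large 't~Hooft coupling $\lambda$ at fixed $\sqrt\lambda R$. There is a single transition, of second order, at
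$(M_{\rm KK}R_{\rm crit})^4=\frac{3}{40}(17+15\sqrt3\,\Psi)(27\pi/\lambda)^2$,
where $\Psi$ is the trigamma function at $(1+\sqrt3)/2$. The order parameters of localization and of chiral symmetry breaking vanish there together, with exponent $1/2$. Every axial vector meson condenses in the uniform phase, so that the conjecture of ``pion dominance'' is false.
\end{abstract}
\maketitle

\section{Introduction}

Holography relates a strongly coupled gauge theory to a classical theory in a higher-dimensional curved space~\cite{Mal}. In the ${\rm D}4/{\rm D}8/\overline{{\rm D}8}$ model of Sakai and Sugimoto~\cite{SS}, the pion and an infinite tower of vector and axial vector mesons form one five-dimensional gauge field. Its action consists of a Yang-Mills (YM) term and a Chern-Simons (CS) term. A baryon is an instanton of this field, with a size of order $\lambda^{-1/2}$ at large 't~Hooft coupling $\lambda$~\cite{HSSY,HRYY,BS}.

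At large $N_c$, cold baryonic matter is a static crystal of such solitons. Manton and Ruback~\cite{MR} replaced a cell of the Skyrme crystal by a three-sphere of radius $R$ carrying one baryon, so that the density is $\rho_B=1/(2\pi^2R^3)$. Below a critical radius the Skyrmion becomes uniform, and chiral symmetry is restored on average~\cite{Forkel}. Skyrmions stabilized by the $\omega$ meson behave similarly~\cite{Wirzba}.

Nawa, Suganuma and Kojo (NSK)~\cite{NSK} brought this method to the ``brane-induced Skyrmion''~\cite{NSK0}, which is the soliton of the YM term truncated to pions and $\rho$ mesons. They solved the hedgehog equations numerically and obtained a critical radius $1.19$ in Skyrme units, or about seven times the normal nuclear density. The $\rho$ meson field vanishes in their uniform phase. They conjectured that all the heavier vector and axial vector mesons vanish there too, and named this ``pion dominance''.

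For the untruncated theory, the closest work is that of Kim, Sin and Zahed~\cite{KSZ}. They evaluated the energy of the uniform instanton on $S^3\times{\bf R}$, with a cutoff on its Coulomb energy, and estimated the transition density by comparison with a dilute gas. Later studies considered half-instanton crystals~\cite{RSZ}, instanton lattices~\cite{KMS} and instanton bags~\cite{Bol}, and identified $\rho_B\sim\lambda^{3/2}$ as the scale at which the instantons overlap. Recent equations of state use a homogeneous Ansatz or two-body forces~\cite{KS,BGMR}. These approaches start from a chosen family of fields. To our knowledge, the ground state of the untruncated theory on $S^3$, its critical radius and the order of its transition have not been determined.

In this work we determine all three at strong coupling. Put $M_{\rm KK}=1$, $\ell=\sqrt{27\pi/\lambda}$ and $R=r\ell$. We prove that, as $\lambda\to\infty$ at any fixed $r>0$, the lowest energy at baryon number one is
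\begin{equation}
\frac{E_0}{N_c}=\frac1{\ell^2}+\frac{\pi}{8r^3\ell}
+\min_{0\le y<1}\Big\{\frac{r^2}{3}\mu(y)+\frac{C(y)}{r^2}\Big\}+o(1),
\label{main1}
\end{equation}
with the explicit functions $\mu$ and $C$ of Eqs.~(\ref{mu}) and (\ref{C}). The minimum is unique. It lies at the uniform configuration $y=0$ if and only if $r\le r_c$, where
\begin{equation}
r_c^4=\frac{3}{40}\big(17+15\sqrt3\,\Psi\big),\qquad
\Psi\equiv\sum_{j=0}^\infty\Big(j+\frac{1+\sqrt3}{2}\Big)^{-2}.
\label{main2}
\end{equation}

The paper is arranged as follows. In Sec.~\ref{EF} we set up the energy on $S^3$. In Sec.~\ref{YM} we treat the YM term alone, as NSK do, and show that their uniform phase does not survive the inclusion of the heavier mesons. In Sec.~\ref{SC} we add the CS term, derive Eqs.~(\ref{main1}) and (\ref{main2}), and compute the meson condensates. Sec.~\ref{OP} deals with the order parameters, and Sec.~\ref{PU} with the critical density in physical units. In Sec.~\ref{SO} we summarize the results and their range of validity.

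\section{Static energy on $S^3$ from holographic QCD}\label{EF}

In this section, we write the energy of the two-flavor model in a form adapted to $S^3$. We use
\begin{equation}
K=1+z^2,\qquad \kappa=\frac{\lambda N_c}{216\pi^3},\qquad M_0=8\pi^2\kappa=\frac{N_c}{\ell^2}.
\end{equation}
Both ${\rm SU}(2)$ and the unit $S^3$ are identified with the unit quaternions $n=\cos\chi+\hat x\sin\chi$, where $\hat x$ is a unit imaginary quaternion. The gauge field $A$ is imaginary, $F=dA+A\wedge A$, and $|F_{MN}|^2={\rm tr}\,F_{MN}^\dagger F_{MN}$ in the $2\times2$ representation.

We work in the usual static sector~\cite{HSSY,Bol}, which contains the ${\rm SU}(2)$ field along $S^3$ and $z$, and the ${\rm U}(1)$ potential $\hat A_0$. The other components can consistently be set to zero. Minus the Lagrangian is
\begin{equation}
\kappa\int d^3x\,dz\Big\{K^{-1/3}\Big[\sum_{i<j}|F_{ij}|^2-\tfrac12(\partial_i\hat A_0)^2\Big]
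+K\Big[\sum_i|F_{iz}|^2-\tfrac12(\partial_z\hat A_0)^2\Big]\Big\}+\frac{N_c}{2}\int\hat A_0\,q ,
\label{lag}
\end{equation}
where $q$ is the instanton density. The last term is the CS term.

We introduce the coordinate $\tau=R^{-1}\int_0^zK^{-2/3}dz\in(-T,T)$ and the weight $w=K^{1/3}$. Then $dw/d\tau=\frac23Rz$ and $d^2w/d\tau^2=\frac23R^2w^2$, so that
\begin{equation}
w\ge1+\frac{R^2\tau^2}{3},\qquad
w=1+\frac{R^2\tau^2}{3}+O(R^4\tau^4),\qquad
\int\frac{d\tau}{w}=\frac1R\int\frac{dz}{K}=\frac\pi R .
\label{w}
\end{equation}
From now on, norms and unmarked integrals refer to the cylinder $(-T,T)\times S^3$ of unit radius. In terms of the self-dual and anti-self-dual parts of $F$, put
\begin{equation}
\varepsilon=\frac{|F^+|^2+|F^-|^2}{8\pi^2},\qquad q=\frac{|F^+|^2-|F^-|^2}{8\pi^2},\qquad |q|\le\varepsilon .
\end{equation}
Solving the Gauss law, with $\hat A_0=0$ at $z=\pm\infty$, amounts to maximizing (\ref{lag}) over $\hat A_0=N_cV/(2\kappa R^2)$. This gives the energy
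\begin{equation}
\frac{E[A]}{M_0}=\int w\,\varepsilon+\frac{\ell^4}{R^2}\,{\cal C}[q],\qquad
{\cal C}[q]=\pi^2\sup_{V\in C_c^\infty}\int\big(2Vq-w|dV|^2\big)\ \ge0 .
\label{E}
\end{equation}
We denote the first term by $E_{\rm YM}/M_0$.

We take the gauge $A_z=0$. We admit all smooth fields of finite energy which tend, in $C^1(S^3)$, to $0$ as $z\to-\infty$ and to $U^{-1}dU$ as $z\to+\infty$. Here the pion field $U$ is any smooth map of degree one, and the orientation is chosen so that $\int q=1$. The infimum of $E$ over these fields is $E_0$. The mesons are defined by~\cite{SS}
\begin{equation}
A=\psi_+(z)\,U^{-1}dU+\sum_{k\ge1}B^{(k)}\psi_k(z),\qquad \psi_+=\frac12+\frac1\pi\arctan z,
\label{modes}
\end{equation}
where $-K^{1/3}\partial_z(K\partial_z\psi_k)=m_k^2\psi_k$, $\psi_k(\pm\infty)=0$ and $\kappa\int dz\,K^{-1/3}\psi_k^2=1$. The function $\psi_k$ has $k-1$ nodes and parity $(-1)^{k-1}$. Odd $k$ gives the vector mesons $\rho,\rho',\dots$, and even $k$ the axial vector mesons $a_1,a_1',\dots$. Up to a factor $i$ and a local isospin rotation, these are the fields of Ref.~\cite{NSK}. The ``level-$N$ model'' is $E_{\rm YM}$ restricted to $k\le N$, so the NSK model has level one.

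A field is called {\it uniform} if, up to the symmetries of $E$,
\begin{equation}
A=\tfrac12\{1+u(\tau)\}\,\theta,\qquad \theta=\bar n\,dn,\qquad u(\pm T)=\pm1 .
\label{unif}
\end{equation}
By Schur's lemma, these are all the fields which share the ${\rm SO}(4)$ symmetry of the identity map $U=n$. With $P\equiv1-u^2$ and $u'=du/d\tau$, they satisfy
\begin{equation}
\int_{S^3}\varepsilon=\tfrac38(u'^2+P^2),\qquad \int_{S^3}q=\tfrac34Pu' .
\label{unifE}
\end{equation}
The uniform solution of NSK has $u=u_0\equiv\frac2\pi\arctan z$.

\section{Uniform phase without Chern-Simons term}\label{YM}

In this section, we consider $E_{\rm YM}$ alone. We examine the first two levels in Sec.~\ref{low}, the whole tower in Sec.~\ref{inst}, and the limit of high level in Sec.~\ref{high}.

\subsection{Roles of $\rho$ and $a_1$ mesons}\label{low}

At level one, the onset of the dipole instability can be found analytically. In this paragraph we use the notation and the Skyrme units of Ref.~\cite{NSK}. We insert the profiles $F=\pi-\chi-a\sin\chi$ and $\tilde G=(b/R)\sin\chi$ into their hedgehog energy on $S^3$. With their relations $g_3=g_1$, $g_4=g_7=1$ and $g_2=\frac14-g_6$, the part quadratic in $(a,b)$ is
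\begin{equation}
\frac{12\pi^2}{R}\Big[\frac14\Big(1-\frac{R^2}2\Big)a^2-4e^2g_1ab
+e^2\Big(1+8g_6+\frac{m_\rho^2R^2}{e^2f_\pi^2}\Big)b^2\Big].
\end{equation}
The identity map is therefore unstable beyond the positive root of
\begin{equation}
\Big(1-\frac{R^2}{2}\Big)\Big(1+8g_6+\frac{m_\rho^2R^2}{e^2f_\pi^2}\Big)=16e^2g_1^2 .
\end{equation}
The Cauchy-Schwarz inequality gives $16e^2g_1^2\le1$, so there is exactly one such root. It lies below the Skyrme value $\sqrt2$, as does the numerical critical radius of NSK.

Next we add the $a_1$ meson. For $A=\frac12\{1+u(z)\}U^{-1}dU$ with arbitrary $U$, one has
\begin{equation}
E_{\rm YM}=e_2\int dz\,K(\partial_zu)^2+e_4\int dz\,K^{-1/3}(1-u^2)^2 .
\end{equation}
The coefficient $e_4$ is proportional to the Skyrme term of $U$, and is positive because the degree is nonzero. Put $u=u_0+t\psi_2$. Since $K\partial_zu_0$ is constant, the first integral is stationary at $t=0$, and
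\begin{equation}
\frac{dE_{\rm YM}}{dt}\Big|_{t=0}=-4e_4\int dz\,K^{-1/3}\psi_2\,u_0(1-u_0^2)\neq0 .
\end{equation}
The integral is nonzero because $\psi_2$ and $u_0$ both change sign only at $z=0$. Thus {\it once the $a_1$ meson is included, no purely pionic field of baryon number one is a solution, at any radius}.

\subsection{Instability at every radius}\label{inst}

The failure of pion dominance still leaves room for a uniform phase with another profile $u$. We now show that no such phase is even metastable.

Let $u$ be any finite-energy solution of the Euler-Lagrange equation
\begin{equation}
(wu')'=-2wuP .
\label{EL}
\end{equation}
The maximum principle and uniqueness for the initial value problem give $|u|<1$. With $\zeta=\arctan z$, we have $w\partial_\tau=R\partial_\zeta$, and Eq.~(\ref{EL}) reads $R^2u_{\zeta\zeta}=-2uP\sec^{4/3}\zeta$. Let $d=\frac\pi2-|\zeta|$. Finite energy gives $u_\zeta\in L^2$, hence $P=O(d^{1/2})$, so that $u_{\zeta\zeta}$ is integrable. Therefore $wu'$ has finite limits at the two ends, $P=O(d)$, and $wP\to0$.

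The function $D=w^2(u'^2-P^2)$ then has non-negative limits at $\tau=\pm T$. By Eq.~(\ref{EL}), $D'=-(w^2)'P^2$. So $D$ strictly increases for $\tau<0$ and strictly decreases for $\tau>0$, and
\begin{equation}
u'^2>P^2\quad\mbox{for all }\tau .
\label{super}
\end{equation}

To find a negative mode, we use the spherically symmetric fields of Witten~\cite{Wit},
\begin{equation}
A=\tfrac12\big\{a\,\hat x+{\rm Im}\,\phi\;d\hat x+({\rm Re}\,\phi-1)\,\hat x\,d\hat x\big\},
\end{equation}
where $a$ is a real one-form and $\phi$ a complex function on the $(\tau,\chi)$ strip. Write $s=\sin\chi$, $c=\cos\chi$, $\nabla=\partial-ia$ and $f=\partial_\tau a_\chi-\partial_\chi a_\tau$. Then
\begin{equation}
\frac{E_{\rm YM}}{M_0}=\frac1{2\pi}\int d\tau d\chi\;w\Big\{|\nabla\phi|^2+\frac{s^2f^2}{2}+\frac{(1-|\phi|^2)^2}{2s^2}\Big\}.
\end{equation}
For functions $\alpha(\tau)$ and $\eta(\tau)$, take
\begin{equation}
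\phi=e^{i\chi}(c+ius+t\alpha s^2),\qquad a=(1+u)\,d\chi+t\eta s\,d\tau .
\end{equation}
This is the field (\ref{unif}) plus the smooth perturbation $\frac t4\alpha[{\rm Im}\,n,\theta]+\frac t2\eta\,{\rm Im}\,n\,d\tau$. We find
\begin{align}
e^{-i\chi}\nabla_\tau\phi&=ts^2(\alpha'+\eta u)+is(u'-t\eta c-t^2\eta\alpha s^2),& f&=u'-t\eta c,\nonumber\\
e^{-i\chi}\nabla_\chi\phi&=-s(P-2t\alpha c)-itu\alpha s^2,& 1-|\phi|^2&=s^2(P-2t\alpha c-t^2\alpha^2s^2).
\end{align}
The terms of the energy linear in $t$ are odd in $c$ and drop out. With $\int s^4d\chi=3\pi/8$ and $\int s^2c^2d\chi=\pi/8$, the coefficient of $t^2$ in $E_{\rm YM}/M_0$ is
\begin{equation}
{\cal E}_2=\frac3{16}\int d\tau\,w\Big\{(\alpha'+\eta u)^2+\frac{\eta^2}{2}-2u'\eta\alpha+(1+2u^2)\alpha^2\Big\}.
\label{hess}
\end{equation}

We choose $\alpha=P^{3/2}$ and $\eta=2u'P^{1/2}$, which for $w=1$ is a zero mode of the instanton. Since $\int|\eta|d\tau=\pi$ is finite, the perturbed field is admissible after we return to the gauge $A_z=0$. The bracket in Eq.~(\ref{hess}) becomes $u'^2P(5u^2-2)+(1+2u^2)P^3$. Multiplying Eq.~(\ref{EL}) by $uP^2$ and integrating by parts gives $\int d\tau\,wu'^2P(1-5u^2)=2\int d\tau\,wu^2P^3$. Hence
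\begin{equation}
{\cal E}_2=-\frac3{16}\int d\tau\,wP\,(u'^2-P^2)<0
\end{equation}
by Eq.~(\ref{super}). {\it With the whole tower and no CS term, every uniform solution is linearly unstable, for every $R>0$.}

\subsection{Critical radius of the truncated models}\label{high}

The YM term alone makes an instanton shrink~\cite{HSSY,HRYY}. We use this fact to follow the transition as the level increases. Fix $R_0>0$ and let $R\ge R_0$.

First we bound the energy of a uniform field. We may assume $|u|\le1$, since cutting $u$ off at $\pm1$ lowers the energy. If $\int\varepsilon\le2$, then Eq.~(\ref{unifE}) and the Cauchy-Schwarz inequality bound the charge in $|\tau|\le t$ by $\sqrt{6t}$. So at least half of the charge lies in $|\tau|>1/24$, and Eq.~(\ref{w}) gives
\begin{equation}
E_{\rm YM}/M_0\ge1+\delta,\qquad \delta=\min\{1,R_0^2/3456\}.
\end{equation}

Next we cut off a small flat-space instanton far from its core, and place it at $z=0$ using normal coordinates on the sphere. In this way we obtain one field, supported in a fixed spatial ball, with $E_{\rm YM}/M_0<1+\delta/2$ for all $R\ge R_0$. For this field, the expansion (\ref{modes}) of $B=A-\psi_+U^{-1}dU$ converges in the norm $(\int dz\,K\|\partial_zB\|_{H^3}^2)^{1/2}$, where $H^3$ refers to the ball. This norm controls both $\sup_z\|B\|_{C^1}$ and $\int dz\,K^{-1/3}\|B\|^2_{C^1}$. The energies of the partial sums therefore converge, uniformly in $R\ge R_0$.

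It follows that, for large $N$, no uniform field minimizes the level-$N$ model at any $R\ge R_0$. {\it The critical radius of the level-$N$ model tends to zero, and its critical density to infinity, as $N\to\infty$.}

\section{Baryon on $S^3$ at strong coupling}\label{SC}

In this section, we treat the full energy (\ref{E}) for $R=r\ell$ and $\ell\to0$. In Sec.~\ref{red} we reduce the problem to the moduli space of instantons. We compute the energy on that space in Sec.~\ref{mod} and minimize it in Sec.~\ref{crit}. The meson fields are obtained in Sec.~\ref{ax}.

\subsection{Reduction to instantons}\label{red}

It is customary to evaluate the $O(\lambda^0)$ energy on self-dual fields~\cite{HSSY,KMS}. Since we want the minimum over all fields, we justify this step. The compactness argument follows the direct method of Sedlacek~\cite{Sed}, and uses three known theorems.
\begin{itemize}
\item[(a)] A connection on a four-ball with sufficiently small $\|F\|_{L^2}$ has a gauge $\tilde A$ with $d^*\tilde A=0$ and $\|\tilde A\|_{H^1}\le{\rm const}\,\|F\|_{L^2}$. A self-dual $H^1$ connection in such a gauge is smooth in the interior~\cite{Uh1,DK}.
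\item[(b)] A smooth self-dual connection of finite action on a punctured four-ball extends, with its bundle, over the puncture~\cite{Uh2}.
\item[(c)] Up to gauge, the self-dual ${\rm SU}(2)$ connections of charge one on $S^4$ are the standard instantons, with density $(6/\pi^2)\varrho^4/(|X-X_0|^2+\varrho^2)^4$ on ${\bf R}^4$~\cite{AHS}.
\end{itemize}
We map ${\bf R}^4\setminus\{0\}$ conformally to the cylinder by $X=e^\tau n$, and write $X_0=e^{\tau_0}v\,n_0$ and $\varrho=e^{\tau_0}\sqrt{1-v^2}$, with $n_0\in S^3$ and $0\le v<1$. The density in (c) becomes
\begin{equation}
q=\frac{3}{8\pi^2}\,\frac{(1-v^2)^2}{\{\cosh(\tau-\tau_0)-v\,n\cdot n_0\}^4},\qquad y\equiv v^2 .
\label{q}
\end{equation}
For $v=0$ this is the uniform instanton of Ref.~\cite{KSZ}. As $v\to1$, it concentrates at the point $(\tau_0,n_0)$.

First we isolate the long-range part of the Coulomb energy. Split $V=V_0(\tau)+V_\perp$, where $V_\perp$ has zero mean on each sphere. The supremum in Eq.~(\ref{E}) splits accordingly, ${\cal C}={\cal C}_0+{\cal C}_\perp$, with ${\cal C}_\perp\ge0$. Let $Q(\tau)$ be the charge below $\tau$, and let $\Theta$ be the step function. Maximizing over $V_0$ and using Eq.~(\ref{w}), we get
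\begin{align}
{\cal C}_0&=\frac12\min_{Q_0\in{\bf R}}\int\frac{d\tau}{w}(Q-Q_0)^2=\frac{\pi}{8R}-Z,\nonumber\\
Z&=\frac12\int\frac{d\tau}{w}\,Q(1-Q)+\frac{R}{2\pi}\Big(\int\frac{d\tau}{w}\,(Q-\Theta)\Big)^2 .
\end{align}
We thus have the exact identity
\begin{equation}
H_\lambda[A]\equiv\frac{E[A]}{N_c}-\frac1{\ell^2}-\frac{\pi}{8r^3\ell}
=\frac1{\ell^2}\int(\varepsilon-q)+r^2\int\frac{w-1}{R^2}\,\varepsilon+\frac{{\cal C}_\perp-Z}{r^2}.
\label{Hl}
\end{equation}
For the instanton (\ref{q}) on the infinite cylinder with $w=1$, define
\begin{equation}
\mu(y)=\int(\tau-\tau_0)^2q,\qquad C(y)={\cal C}_\perp-\frac12\int d\tau\,Q(1-Q),\qquad
H(r,y)=\frac{r^2}3\mu(y)+\frac{C(y)}{r^2}.
\label{H}
\end{equation}
Now take any sequence of admissible fields with $\lambda\to\infty$ and $H_\lambda$ bounded above. We pass to subsequences when needed.

1) {\it Uniform bounds.} Since ${\cal C}\ge0$ and $E/M_0\to1$, we may assume $\int\varepsilon\le2$. Put $m=\int\tau^2\varepsilon$. The quantity $|Q-\Theta|$ is at most the integral of $\varepsilon$ between $\tau$ and the nearer end of the cylinder. Hence
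\begin{equation}
|Q-\Theta|\le\min\{2,m/\tau^2\},\qquad \int d\tau\,|Q-\Theta|\le\int|\tau|\,\varepsilon\le\sqrt{2m}.
\label{dom}
\end{equation}
As $Q(1-Q)\le|Q-\Theta|$, we get $Z\le\sqrt{m/2}+Rm/\pi$. The second term of Eq.~(\ref{Hl}) is at least $r^2m/3$. It follows that $m$ and ${\cal C}_\perp$ are bounded, and that $\int(\varepsilon-q)=O(\ell^2)$. So $\varepsilon$ and $q$ converge weakly to the same measure $\nu$. The bound on $m$ prevents any loss of mass at infinity, and $\nu$ has mass one.

2) {\it No concentration.} Let $V$ be a bump function equal to one on a ball of radius $\delta$ and supported in the ball of twice the radius. In four dimensions, $\|dV\|_{L^2}=O(\delta)$ and $\sup V_0=O(\delta^3)$. By the definition of ${\cal C}_\perp$,
\begin{equation}
\Big|\int Vq\Big|\le2\sup V_0+\frac1\pi\Big({\cal C}_\perp\int w|dV|^2\Big)^{1/2}=O(\delta).
\end{equation}
Therefore $\nu$ has no point masses.

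3) {\it The limit is an instanton.} By 2), every point lies in a ball on which (a) applies for large $\lambda$. There $\tilde A$ converges weakly in $H^1$ and strongly in $L^3$. The curvatures converge weakly in $L^2$, so the limit is self-dual by 1), and hence smooth. The form ${\rm tr}(\tilde Ad\tilde A+\frac23\tilde A^3)$ converges as a distribution, so $\nu$ is the instanton density of the limit. By self-duality, $\nu$ is also its action density. The local $L^2$ norms of the curvatures therefore converge, and the curvatures converge strongly in $L^2_{\rm loc}$.

On the overlap of two balls, the transition function obeys $dg=g\tilde A_2-\tilde A_1g$. It is bounded in $W^{1,4}$, and its limit obeys the same equation and is smooth. We obtain a smooth self-dual connection of charge one on ${\bf R}^4\setminus\{0\}$. By (b) and (c), $\nu$ has the form (\ref{q}).

4) {\it Lower bound.} By Eq.~(\ref{w}), the lower limit of the second term of Eq.~(\ref{Hl}) is at least $r^2\{\mu(y)+\tau_0^2\}/3$. The term ${\cal C}_\perp$ is a supremum of expressions each of which converges, so it is lower semicontinuous. By Eq.~(\ref{dom}) and dominated convergence, $Z\to\frac12\int d\tau\,Q(1-Q)$. Hence
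\begin{equation}
\liminf H_\lambda\ge H(r,y)+r^2\tau_0^2/3 .
\label{lower}
\end{equation}

5) {\it Upper bound.} Conversely, take the instanton with any given $y$ and $\tau_0=0$, in the gauge $A_\tau=0$. It approaches its two flat limits exponentially, with all derivatives. Interpolate it to these limits on $R^{-1/2}\le|\tau|\le R^{-1/2}+1$, which lies inside $(-T,T)$ because $T\propto1/R$. This changes $\varepsilon$ and $q$, in $L^1$ and $L^2$, by amounts exponentially small in $R^{-1/2}$. The first term of Eq.~(\ref{Hl}) thus tends to zero. The second term and $Z$ converge by Eqs.~(\ref{w}) and (\ref{dom}). Finally, ${\cal C}_\perp$ can only increase if we replace $w$ by $1$ and $T$ by $\infty$. It is then continuous in $q\in L^2$, since $-\Delta\ge3$ on functions of zero spherical mean. So $\limsup H_\lambda\le H(r,y)$ for these fields.

Steps 4) and 5) prove Eq.~(\ref{main1}). They also identify the ground state. By a {\it ground-state sequence} we mean any sequence of admissible fields with $(E-E_0)/N_c\to0$, so that we need not assume that the infimum is attained. {\it Every ground-state sequence has a subsequence converging to an instanton with $\tau_0=0$, whose modulus $y$ minimizes $H(r,y)$.}

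\subsection{Energy on the moduli space}\label{mod}

The instanton density is the Poisson kernel of five-dimensional hyperbolic space, with metric $(d\varrho^2+dX_0^2)/\varrho^2$. This fact is familiar from instanton calculus in AdS/CFT~\cite{BGKR}. With $v=\tanh\beta$, the metric is $d\beta^2+\cosh^2\!\beta\,d\tau_0^2+\sinh^2\!\beta\,dn_0^2$.

Let $Y_l$ be a spherical harmonic of degree $l$ on $S^3$, and put $L=l(l+2)$. By symmetry,
\begin{equation}
\int q\,e^{ip\tau}Y_l(n)=h_{lp}(y)\,e^{ip\tau_0}Y_l(n_0).
\end{equation}
This is a bounded harmonic function of the moduli, and $h_{lp}\to1$ as $y\to1$. In the rest of this subsection and in Sec.~\ref{crit}, a prime denotes $d/dy$. The Laplace equation reads
\begin{equation}
{\cal D}h=\Big(p^2+\frac Ly\Big)h,\qquad
{\cal D}h\equiv4y(1-y)h''+(8-4y)h'=\frac{4(1-y)^2}{y}\Big(\frac{y^2h'}{1-y}\Big)' .
\label{ode}
\end{equation}
Its bounded solution, normalized by the Gauss summation formula, is
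\begin{equation}
h_{lp}=c_{lp}\,y^{l/2}\,{}_2F_1\Big(\frac{l+ip}2,\frac{l-ip}2;l+2;y\Big),\qquad
c_{lp}=\frac{|\Gamma(2+\frac{l+ip}{2})|^2}{(l+1)!}.
\label{h}
\end{equation}
All Taylor coefficients of this hypergeometric function are non-negative and non-decreasing in $p^2$.

The second moment is $\mu=-\partial_p^2h_{0p}|_{p=0}$, which gives
\begin{equation}
\mu(y)=\frac{\pi^2-6}{12}-\frac12\sum_{j\ge1}\frac{y^j}{j^2(j+1)},\qquad
{\cal D}\mu=-2,\qquad \frac14\le-\mu'\le\frac12 .
\label{mu}
\end{equation}
The Plancherel formula and the addition theorem on $S^3$ give
\begin{equation}
C(y)=\frac1{4\pi}\sum_{l\ge0}(l+1)^2\int_{-\infty}^\infty dp\,\frac{h_{lp}(y)^2-\delta_{l0}}{p^2+l(l+2)} .
\label{C}
\end{equation}
For $l=0$ we have used $\int dp\,(1-\cos pt)/p^2=\pi|t|$, together with the fact that the mean distance in $\tau$ between two independent points of density $q$ is $2\int d\tau\,Q(1-Q)$. At $y=0$ we have $u=\tanh\tau$ and $Q(1-Q)=P^2(4-u^2)/16$, so that $C(0)=-19/120$.

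The function $C$ is finite for $y<1$, because $q$ is smooth and decays exponentially. Hence $C(y)-C(0)$ is a power series with non-negative coefficients which converges for $y<1$, and Eq.~(\ref{C}) may be differentiated term by term. As $y\to1$, every $h_{lp}$ increases to $1$, and $C\to+\infty$ by monotone convergence.

Only $l=0$ and $l=1$ contribute to the slope at the origin:
\begin{equation}
C'(0)=\frac1{16\pi}\int dp\,c_{0p}^2+I,\qquad I\equiv\frac1\pi\int dp\,\frac{c_{1p}^2}{p^2+3}.
\end{equation}
Expanding Eq.~(\ref{q}) in $v$ shows that $c_{0p}$ and $c_{1p}$ are the Fourier transforms of $\frac34{\rm sech}^4\tau$ and $\frac34{\rm sech}^5\tau$. Therefore
\begin{equation}
\int dp\,c_{0p}^2=\frac{36\pi}{35},\qquad \int dp\,c_{1p}^2=\frac{32\pi}{35},\qquad
c_{1p}=\frac{\pi(p^2+1)(p^2+9)}{32\cosh(\pi p/2)} .
\label{pars}
\end{equation}
To evaluate $I$, we write
\begin{equation}
\frac{(p^2+1)^2(p^2+9)^2}{p^2+3}=p^6+17p^4+67p^2-21+\frac{144}{p^2+3}.
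\end{equation}
For the probability density $\frac\pi4{\rm sech}^2\frac{\pi p}2$, the means of $p^2$, $p^4$ and $p^6$ are $\frac13$, $\frac7{15}$ and $\frac{31}{21}$. The standard representation
$\sum_{j\ge0}(j+\frac12+b)^{-2}=\frac\pi2\int dt\,{\rm sech}^2(\pi t)/(b+it)$,
taken at $b=\sqrt3/2$, shows that the mean of $(p^2+3)^{-1}$ is $\Psi/(2\sqrt3)$. In particular $\Psi\le2/\sqrt3$. We obtain
\begin{equation}
I=\frac1{256}\Big(\frac{376}{35}+24\sqrt3\,\Psi\Big)\le\frac{257}{1120},\qquad
C'(0)=\frac9{140}+I=\frac{17+15\sqrt3\,\Psi}{160}.
\label{slope}
\end{equation}

\subsection{Global minimum and critical radius}\label{crit}

Equation (\ref{slope}) locates the instability of the uniform instanton. It does not exclude an earlier jump to a localized one, or further transitions. To settle these points, we write
\begin{equation}
\frac{\partial H}{\partial y}=\frac{-\mu'}{r^2}\Big\{G(y)-\frac{r^4}{3}\Big\},\qquad G\equiv\frac{C'}{-\mu'},
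\label{dH}
\end{equation}
and prove that $G$ is strictly increasing.

By the last form of ${\cal D}$ in Eq.~(\ref{ode}) and by ${\cal D}\mu=-2$, the function $2G(y)$ is the average of ${\cal D}C$ over $[0,y]$ with the weight $t\,dt/(1-t)^2$. So it suffices to show that $({\cal D}C)'>0$. For a single mode, Eq.~(\ref{ode}) gives ${\cal D}(h^2)=2W$, with
\begin{equation}
W=4y(1-y)h'^2+\Big(p^2+\frac Ly\Big)h^2,\qquad
W'=\frac{h^2}{y^2}\big(2\Lambda\xi-3\xi^2-L\big).
\label{W}
\end{equation}
Here $\Lambda=p^2y+L$ and $\xi=2yh'/h$. In terms of $\vartheta=2y\,d/dy$, Eq.~(\ref{ode}) is $(1-y)\vartheta^2h+2\vartheta h=\Lambda h$. The positivity of the series (\ref{h}) gives $\vartheta h\ge lh$ and $\vartheta^2h\ge l^2h$. Hence
\begin{equation}
l\le\xi\le\tfrac12\{\Lambda-(1-y)l^2\}.
\label{xi}
\end{equation}

For $l\neq1$, it follows that
\begin{equation}
\xi(2\Lambda-3\xi)-L\ \ge\ \tfrac l2\{\Lambda+3(1-y)l^2\}-L\ \ge\ \tfrac32(1-y)l^3 .
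\end{equation}
All these modes have $W'\ge0$. For $l=2$ we have $W'>0$, also at $y=0$.

For $l=1$, the sign has to be determined after the integration over $p$. Put $\xi=1+\gamma$, so that $0\le\gamma\le y(p^2+1)/2$ by Eq.~(\ref{xi}). Using $(p^2+1)(3-p^2)\le4$, we get
\begin{equation}
2\Lambda\xi-3\xi^2-3=2p^2y(1+\gamma)-3\gamma^2\ \ge\ 2p^2y+\tfrac12\gamma y(p^2-3)\ \ge\ y(2p^2-1).
\end{equation}
Thus $W'\ge(2p^2-1)c_{1p}^2{\cal F}_p^2$, where ${\cal F}_p$ is the hypergeometric factor in Eq.~(\ref{h}). Since ${\cal F}_p$ is non-decreasing in $p^2$, replacing it by its value ${\cal F}_*$ at $p^2=\frac12$ can only lower this bound. Equations (\ref{pars}) and (\ref{slope}) then give
\begin{equation}
\int dp\,\frac{W'}{p^2+3}\ \ge\ \pi{\cal F}_*^2\Big(\frac{64}{35}-7I\Big)\ \ge\ \pi{\cal F}_*^2\Big(\frac{64}{35}-\frac{257}{160}\Big)>0 .
\end{equation}

Summing over $l$, we find $({\cal D}C)'>0$ and therefore $G'>0$ on $[0,1)$, with $G'(0)=({\cal D}C)'(0)/3$. Moreover $G$ is unbounded, because $C\to\infty$ while $-\mu'\le\frac12$. By Eq.~(\ref{dH}), $H$ has a unique minimum $y(r)$, given by
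\begin{equation}
y(r)=0\quad(r\le r_c),\qquad 3G(y(r))=r^4\quad(r>r_c),\qquad r_c^4=3G(0)=12C'(0).
\label{sol}
\end{equation}
Together with Eq.~(\ref{slope}), this proves Eq.~(\ref{main2}). The values are $\Psi\simeq1.0600$ and $r_c\simeq1.352$.

For $r>r_c$, the function $y(r)$ is analytic. It increases from $0$ to $1$, and has a finite positive slope at $r_c$. The minimum $H(r,y(r))$ has the continuous derivative $\partial_rH$. Its second derivative jumps at $r_c$ by $(dy/dr)\,\partial_r\partial_yH$, which is nonzero because $\partial_r\partial_yH=\frac23r\mu'-2C'/r^3<0$. Hence {\it the strong-coupling ground state has exactly one transition, at $r=r_c$, and it is of second order}.

In the uniform phase, Eq.~(\ref{main1}) takes the elementary form
\begin{equation}
\frac{E_0}{N_c}=\frac1{\ell^2}+\frac{\pi}{8r^3\ell}+\frac{\pi^2-6}{36}\,r^2-\frac{19}{120\,r^2}+o(1)\qquad(r\le r_c).
\label{eos}
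\end{equation}
The second term equals the mean-field repulsion of point-like baryons quoted in Ref.~\cite{KSZ}, and the third equals the curvature energy computed there. The second and fourth terms together replace the cutoff-dependent Coulomb energy of that work.

\subsection{Condensation of axial vector mesons}\label{ax}

To read off the meson fields of a ground-state sequence, we need convergence in the gauge $A_z=0$ itself. In this gauge $\partial_\tau A$ is a part of $F$, so the bound on $m$ gives
\begin{equation}
\int_{|\tau|>t}d\tau\,\|\partial_\tau A\|_{L^2(S^3)}\le{\rm const}\cdot t^{-1/2}.
\label{tail}
\end{equation}
Together with $\int\varepsilon\le2$, this shows that $A(\tau)$ is bounded in $L^2(S^3)$, uniformly in $\tau$ and $\lambda$. The local gauge transformations of step 3) satisfy $dg=g\tilde A-Ag$. They are therefore bounded in $H^1$, and converge almost everywhere along a subsequence. Thus $F=g\tilde Fg^{-1}$ converges in $L^2_{\rm loc}$.

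By Eq.~(\ref{tail}), $A(\tau)$ then converges in $L^2(S^3)$, uniformly in $\tau$, where we extend $A$ as a constant beyond $\pm T$. The limit is gauge equivalent to the instanton of step 5). Both have $A_\tau=0$ and vanish at $\tau=-\infty$, so the gauge transformation between them is constant. In particular, $U$ converges in $H^1(S^3)$ to the pion field of the instanton, up to a chiral rotation.

At fixed $z\neq0$ we have $|\tau|\to\infty$, so that $A-\Theta(z)U^{-1}dU\to0$ in $L^2(S^3)$. The function $K^{-1/3}\psi_k$ is integrable. Projecting Eq.~(\ref{modes}) on $\psi_k$ and using dominated convergence, we obtain
\begin{equation}
B^{(k)}-b_k\,U^{-1}dU\to0,\qquad
b_k=\kappa\int dz\,K^{-1/3}\psi_k\,(\Theta-\psi_+)=\frac{\kappa}{m_k^2}\,\partial_z\psi_k(0).
\label{cond}
\end{equation}
The last equality follows from the eigenvalue equation and $K\partial_z\psi_+=1/\pi$, after one integration by parts.

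For a vector meson, $\psi_k$ is even and $b_k=0$. For an axial vector meson, $\psi_k(0)=0$, so that $\partial_z\psi_k(0)\neq0$. Therefore {\it every axial vector meson has a condensate proportional to the pion current, at the critical point and on both sides of it}. The disappearance of the $\rho$ meson found by NSK extends, at leading order, to the isovector mesons $\rho',\rho'',\dots$, but to none of $a_1,a_1',\dots$.

\section{Order parameters of the transition}\label{OP}

In this section, we compute the two order parameters used in Ref.~\cite{NSK}. We take the limit of a ground-state sequence, rotate $n_0$ to $1$, and put $v=\sqrt{y(r)}$.

\subsection{Localization of the energy}

The first order parameter is $\Phi=\frac12\int_{S^3}|\bar\varepsilon-1/(2\pi^2)|$, where $\bar\varepsilon$ is the normalized energy density on the unit sphere. The Coulomb energy and $\int(w-1)\varepsilon$ carry a vanishing fraction of the energy, and $\varepsilon$ converges in $L^1$ by steps 1) and 3). Hence $\bar\varepsilon\to\int d\tau\,q$, with $q$ from Eq.~(\ref{q}). This function is constant for $v=0$ and strictly decreasing in $\chi$ for $v>0$. For small $v$,
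\begin{equation}
\bar\varepsilon=\frac1{2\pi^2}\Big\{1+\frac{9\pi}{8}v\cos\chi+O(v^2)\Big\},\qquad \Phi=\frac34v+O(v^2).
\label{Phi}
\end{equation}

\subsection{Averaged chiral condensate}

The second order parameter is $\langle\sigma\rangle/f_\pi=|\langle U\rangle|$, the modulus of the spatial average of the pion field~\cite{Forkel}. The limiting pion field is the holonomy of the instanton along $\tau$. This is the construction of Atiyah and Manton~\cite{AM}, which Manton and Samols~\cite{MS} applied to Skyrmions on $S^3$.

In the regular gauge, the instanton is $A={\rm Im}\{(\bar X-v)dX\}/(|X-v|^2+1-v^2)$. Its component along the ray $X=tn$ is $-v\hat x\sin\chi/(t^2-2vt\cos\chi+1)$. Its restriction to the sphere tends to $0$ as $t\to0$ and to $\theta$ as $t\to\infty$. Gauging away the radial component gives $U=e^{\hat x\varphi}$, with
\begin{equation}
\varphi=\chi+\int_0^\infty\frac{v\sin\chi\,dt}{t^2-2vt\cos\chi+1}
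=\chi+\frac{v\sin\chi\,\arccos(-v\cos\chi)}{\sqrt{1-v^2\cos^2\chi}} .
\end{equation}
For $0<\chi<\pi$ the integrand is strictly increasing in $v$, and $\varphi$ increases from $\chi$ to $\pi$ as $v$ goes from $0$ to $1$. So $\langle\sigma\rangle/f_\pi=-\langle\cos\varphi\rangle$ increases strictly from $0$ to $1$. For small $v$,
\begin{equation}
\frac{\langle\sigma\rangle}{f_\pi}=\frac{3\pi}{8}v+O(v^2).
\label{sigma}
\end{equation}

By Sec.~\ref{crit}, $v\propto(r-r_c)^{1/2}$ just above $r_c$. Thus {\it delocalization and chiral symmetry restoration occur at the same radius. Both order parameters vanish with exponent $1/2$, and their ratio $\langle\sigma\rangle/(f_\pi\Phi)$ tends to $\pi/2$.}

\section{Critical density in physical units}\label{PU}

In this section, we restore $M_{\rm KK}$. To leading order at large $\lambda$, Eq.~(\ref{main2}) gives
\begin{equation}
R_{\rm crit}\simeq\frac{12.45}{\sqrt\lambda\,M_{\rm KK}},\qquad
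\rho_B^{\rm crit}=\frac{M_{\rm KK}^3}{2\pi^2r_c^3}\Big(\frac{\lambda}{27\pi}\Big)^{3/2}
\simeq2.62\times10^{-5}\,\lambda^{3/2}M_{\rm KK}^3 .
\label{phys}
\end{equation}
The critical radius is $1.29$ times the size $(6/5)^{1/4}\ell$ of an isolated instanton~\cite{HSSY}. The power $\lambda^{3/2}$ agrees with the overlap estimate of Ref.~\cite{Bol}. In contrast, the critical density of any level-$N$ model is independent of $\lambda$ in units of $M_{\rm KK}^3$, because $\lambda$ only multiplies $E_{\rm YM}$.

The inputs $f_\pi=92.4$~MeV and $m_\rho=776$~MeV of Ref.~\cite{NSK} correspond to $M_{\rm KK}\simeq949$~MeV and $\lambda\simeq16.6$ for $N_c=3$. Equation (\ref{phys}) then gives $\rho_B^{\rm crit}\simeq0.20\,{\rm fm}^{-3}\simeq1.2\rho_0$, with $\rho_0=0.17\,{\rm fm}^{-3}$, whereas the level-one value is $7.12\rho_0$. However, $R_{\rm crit}M_{\rm KK}\simeq3$ is not small at this coupling. The value $1.2\rho_0$ is therefore an extrapolation, and our derivation does not control its error.

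\section{Summary and outlook}\label{SO}

We have studied one holographic baryon on $S^3$, with the whole meson tower and without the hedgehog Ansatz.

First we considered the YM term alone. The identity map ceases to be a solution as soon as the $a_1$ meson is included. With the whole tower, every uniform solution is unstable, and the critical density of the truncated models diverges with their level. The transition found by NSK therefore depends on the truncation.

Then we included the CS term. At strong coupling, we obtained the ground-state energy (\ref{main1}) through order $\lambda^0$. We proved that it has a single, second-order transition, at the radius (\ref{main2}). At this radius the baryon becomes uniform and the averaged chiral condensate vanishes, as NSK observed in their model. The mechanism is the Coulomb repulsion of the $\omega$ meson tower, and the uniform phase contains the axial vector condensates (\ref{cond}).

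These statements concern the classical YM-CS energy in the static sector, with $S^3$ as a model of a crystal cell. We have not included higher-derivative string corrections. Nor do we decide how well the modes above $M_{\rm KK}$ describe QCD, which is the reason NSK give for their truncation. The results of Sec.~\ref{YM} hold at every radius, while those of Secs.~\ref{SC} and \ref{OP} are statements about the limit $\lambda\to\infty$. In particular, we have not shown that the ground state is exactly uniform at a finite $\lambda$. That question, and the corrections to Eq.~(\ref{phys}), remain open.

\end{document}
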